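\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,fullpage,times}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}{Claim}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newenvironment{proof}{\par\noindent{\bf Proof.}\quad}{\hfill$\square$\par\medskip}
\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\M}{{\cal M}}
\newcommand{\supp}{{\rm Supp}}
\newcommand{\link}{{\rm link}}

\title{On Small Cuts in the Facet Graphs of Simplicial Complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a sharp isoperimetric form of Balinski's Theorem. Let $Z$ be a simple $d$-cycle whose missing faces have at most $h$ vertices. Write $d=q(h-1)+r$ with $1\le r\le h-1$, and put $N=(r+1)h^q$. Then every cut of the facet graph of $Z$ with at least $N/h$ facets on each side has at least $N$ edges, and smaller sets of facets expand at least as well as in a product of copies of the complete graph $K_h$. Both bounds are attained by polytopes, for all $d$ and $h$. For flag complexes, $N=2^d$. With no assumption on the missing faces, every cut with fewer than $k(d+2-k)$ edges, where $k\le (d+2)/2$, comes from a sum of two cycles along fewer than $k$ simplices. We also answer two questions of Newman and Rabinovich on the connectivity of facet graphs.
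\end{abstract}

\section{Introduction}

By Balinski's Theorem~\cite{balinski}, the graph of a convex $(d+1)$-polytope is $(d+1)$-connected. For a simple polytope, this graph is the {\em facet graph} of a simplicial $d$-sphere: its vertices are the $d$-faces of the sphere, and two of them are adjacent if they share a $(d-1)$-face. Newman and Rabinovich~\cite{NR} found that convexity plays no role here. The facet graph of every simple (i.e., minimal) $d$-cycle, over any field, is $(d+1)$-connected.

For spheres the number $d+1$ cannot be improved, since a single facet has $d+1$ neighbours. This says little about how well the graph holds together. One would like to know how many edges are needed to cut off $s$ facets, how many are needed to split the graph into two large parts, and what the small cuts look like. For $2$-spheres the first step is classical: a nontrivial cut with three edges comes from a missing triangle. In high dimensions, exact answers are known for particular polytopes, notably for the cube (Harper~\cite{harper}) and for products of simplices (Lindsey~\cite{lindsey}). There are also constructions of simple polytopes without small separators~\cite{LZ}. We are not aware of an earlier sharp estimate that covers all spheres with a given bound on the missing faces.

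The effect of missing faces on other parameters has been studied extensively. The $1$-skeleton of a flag $d$-pseudomanifold is $2d$-connected~\cite{ath}; see~\cite{GKN,BV,AGV} for extensions. These bounds are linear in $d$. As for face numbers, Meshulam~\cite{meshulam} proved that the cross-polytope minimizes them among flag complexes with nonzero top homology. For complexes whose missing faces have at most $h$ vertices, Nevo~\cite{nevo} conjectured, and Goff, Klee and Novik~\cite{GKN} proved, that the minimizer is a certain join of boundaries of simplices. We denote this sphere, in dimension $d-1$, by $\Sigma_h(d)$. It has
\[
N_h(d)=(r+1)\,h^{q} \quad\mbox{facets, where}\quad d=q(h-1)+r,\quad 1\le r\le h-1 .
\]

Our main result, Theorem~\ref{th:main}, shows that these spheres also govern the cuts of facet graphs. Consider a simple $d$-cycle whose missing faces have at most $h$ vertices. Small sets of its facets expand at least as well as in $\Sigma_h(d+1)$. A cut with at least $N_h(d)/h$ facets on each side has at least $N_h(d)$ edges, however large the cycle is. Finally, if a cut with at least $2N_h(d)/h$ facets on each side attains this bound, then it runs along a copy of $\Sigma_h(d)$. The bounds are tight for all $d$ and $h$. For $h>d$ one recovers the bound $d+1$ on the edge connectivity. For $h=d$ the bound is $2d$, for $h$ near $d/2$ it is about $d^2/4$, and for bounded $h$ it is exponential. In particular, no flag simple polytope has a smaller bisection width than the cube of the same dimension.

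We begin with two tools. The first extends Lindsey's inequality to arbitrary families of facets. The second is a filling inequality: in a $d$-complex without large missing faces, a $(d-1)$-cycle with fewer than $N_h(d)$ faces bounds a small chain. The first inequality carries no information about very large families, and the second is what rules out a small cut between two of them. The main theorem and its consequences are derived in Section~\ref{sec:basic}.

In Section~\ref{sec:ext} we drop the assumption on the missing faces, and describe the cuts with up to about $d^2/4$ edges in an arbitrary simple cycle. We then turn to two questions left open in~\cite{NR}. We show that the connectivity of the facet graph of a simple $d$-cycle can be linear in the number of vertices of the cycle. We also show that the bound $d-1$ of~\cite{NR} for complements of hypercuts cannot, in general, be raised above $d$.

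Apart from Lindsey's theorem and a standard eigenvalue bound, the proofs use only elementary facts.

\section{Preliminaries}

\subsection{Basic Notions}

{\bf Chains and Cycles:~~}
Fix a field $\F$, and let $d\ge1$. A $d$-simplex is a set of $d+1$ vertices, and a $d$-chain is an $\F$-linear combination of oriented $d$-simplices. We write $|c|$ for the size of the support $\supp(c)$ of a chain $c$, and $K(c)$ for the complex generated by this support. A chain is {\em on} a complex $K$ if its support lies in $K$. All complexes are finite, and homology is reduced, so the boundary of a vertex is the empty simplex.

A {\em cycle} is a chain $z$ with $\partial z=0$, and a {\em filling} of $z$ is a chain $c$ with $\partial c=z$. A nonzero $d$-cycle $Z$ is {\em simple} if every $d$-cycle on $K(Z)$ is a multiple of $Z$. Triangulated spheres give simple cycles, and so do all closed pseudomanifolds when $\F=\F_2$. Recall that a nonzero $(d-1)$-cycle has at least $d+1$ simplices, with equality only for multiples of the boundary of a $d$-simplex.

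The join $*$ of chains on disjoint vertex sets is defined by concatenation. If $F$ is an oriented simplex with $j$ vertices, then
\begin{equation}\label{eq:leibniz}
\partial(F*a)=\partial F*a+(-1)^{j}\,F*\partial a .
\end{equation}

{\bf Missing Faces:~~}
A {\em missing face} of $K$ is an inclusion-minimal set of vertices of $K$ that is not a face. For $h\ge2$, let $\M_h$ be the class of complexes all of whose missing faces have at most $h$ vertices. The members of $\M_2$ are the {\em flag} complexes. The class $\M_h$ is closed under the following three operations.
\begin{itemize}
\item Passing to $\link_K(F)=\{G : G\cap F=\emptyset,\ G\cup F\in K\}$, where $F\in K$. If $W$ is missing in the link, then $F\cup W$ contains a missing face of $K$, and by minimality of $W$ this face contains $W$.
\item Deleting all the faces that contain a given nonempty face $F$ with $|F|\le h$. The only possible new missing face is $F$.
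\item Intersection. A missing face of $K\cap K'$ is a missing face of $K$ or of $K'$.
\end{itemize}

{\bf The Extremal Spheres:~~}
Consider joins of boundaries of simplices having $w_1,w_2,\ldots$ vertices, where $2\le w_i\le h$ and $\sum(w_i-1)=d$. Such a join is a polytopal $(d-1)$-sphere in $\M_h$, with $\prod w_i$ facets. If two factors satisfy $w\le w'<h$, then replacing them by $w-1$ and $w'+1$ (and discarding a factor equal to $1$) decreases the product. So the minimum is attained by a unique join, in which all factors but at most one equal $h$. This is the sphere $\Sigma_h(d)$, and the minimum is $N_h(d)$. In particular,
\begin{equation}\label{eq:submult}
N_h(d)\le w\cdot N_h(d-w+1)\qquad\mbox{for } 2\le w\le h\le d .
\end{equation}

{\bf Hamming Graphs:~~}
Let $K_h^m$ be the Cartesian product of $m$ copies of $K_h$. Identify its vertices with the integers $0,\ldots,h^m-1$, written in base $h$. The {\em initial segment} $\{0,\ldots,s-1\}$ spans
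\[
E_h(s)=\sum_{i=0}^{s-1}\,(\mbox{the sum of the digits of $i$ in base $h$})
\]
edges. Lindsey's theorem~\cite{lindsey} states that no set of $s$ vertices of $K_h^m$ spans more than $E_h(s)$ edges. We put
\[
\varphi_{d,h}(s)=(d+1)s-2E_h(s).
\]
For example, $\varphi_{d,h}(s)=s(d+2-s)$ for $s\le h$, and $\varphi_{d,2}(2^j)=2^j(d+1-j)$.

\subsection{Facet Graphs and Their Cuts}

The {\em facets} of a $d$-cycle $Z$ are the members of $\supp(Z)$, and a {\em ridge} is a $(d-1)$-face of a $d$-simplex. The facet graph $G(Z)$ has the facets as its vertices, with an edge between any two that share a ridge.

Given a partition $(A,B)$ of the facets, call a ridge {\em mixed} if it lies both in a member of $A$ and in a member of $B$. Let $m(A,B)$ be the number of mixed ridges. The number of edges of $G(Z)$ between $A$ and $B$ is at least $m(A,B)$, with equality for pseudomanifolds. All our lower bounds are proved for $m(A,B)$.

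Write $Z_A$ for the restriction of $Z$ to $A$. Since $\partial Z_A=-\partial Z_B$, the cycle $\partial Z_A$ is supported on mixed ridges.

\section{Tools}

Given a family $S$ of $d$-simplices, call a ridge {\em exposed} in $S$ if it lies in exactly one member of $S$.

\begin{lemma}\label{lm:local}
Let $K\in\M_h$ have dimension at most $d$, and let $S$ be a family of $s$ of its $d$-faces. Then at least $\varphi_{d,h}(s)$ ridges are exposed in $S$. Consequently, $|\partial c|\ge\varphi_{d,h}(|c|)$ for every $d$-chain $c$ on $K$.
\end{lemma}

The usual inductive proof for the cube~\cite{hart} splits a set along a coordinate. Here a missing face, with its vertices ordered greedily, takes the place of the coordinate. We need the following consequence of Lindsey's theorem.

\begin{claim}\label{cl:stack}
If $w\le h$ and $s_1\ge\cdots\ge s_w\ge0$, then
\[
\sum_{i=1}^w E_h(s_i)+\sum_{i=1}^w(i-1)s_i\le E_h(s_1+\cdots+s_w).
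\]
\end{claim}
\begin{proof}
For large $m$, view $K_h^{m+1}$ as $h$ copies of $K_h^m$, and take the initial segment of size $s_i$ in the $i$-th copy. For $j<i$, exactly $s_i$ edges join the $j$-th segment to the $i$-th. So the left-hand side is the number of edges spanned by a set of $\sum s_i$ vertices.
\end{proof}

\begin{proof} {\bf (of Lemma~\ref{lm:local})}
Let $\nu(S)$ be the number of pairs $(\sigma,\tau)$ such that $\sigma\in S$, and $\tau$ is a ridge of $\sigma$ that is not exposed in $S$. The number of exposed ridges is $(d+1)s-\nu(S)$. We show by induction on $s$ that $\nu(S)\le2E_h(s)$. This is clear for $s\le1$.

Suppose that a family $T$ is split by a vertex $x$ into the family $T'$ of members avoiding $x$, and the family $T''$ of members containing $x$. Then
\begin{equation}\label{eq:split}
\nu(T)\le\nu(T')+\nu(T'')+2|T''| .
\end{equation}
Indeed, let $(\sigma,\tau)$ be counted in $\nu(T)$, but neither in $\nu(T')$ nor in $\nu(T'')$. Then $\tau$ lies in members of both parts, so $x\notin\tau$ and $\tau\cup\{x\}\in T''$. There are at most $|T''|$ such ridges $\tau$. Moreover, $\sigma$ is the only member of its own part that contains $\tau$, so each $\tau$ accounts for at most two pairs.

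Now let $s\ge2$. The union of two members of $S$ has more than $d+1$ vertices, and hence contains a missing face $W$, of size $w\le h$. Order $W$ as follows. Let $x_1\in W$ be a vertex avoided by the largest number of members of $S$, and let $S_1$ consist of these members. Let $x_2\in W\setminus\{x_1\}$ be a vertex avoided by the largest number of the remaining members, let $S_2$ consist of those, and so on.

No member of $S$ contains $W$, so $S_1,\ldots,S_w$ partition $S$. Their sizes satisfy $s_1\ge\cdots\ge s_w$ by the greedy choice. Also $s_1<s$, since $x_1$ lies in some member of $S$. Applying (\ref{eq:split}) to $x_1,\ldots,x_{w-1}$ in turn gives
\[
\nu(S)\le\sum_{i=1}^w\nu(S_i)+2\sum_{i=1}^{w-1}(s_{i+1}+\cdots+s_w)
=\sum_{i=1}^w\nu(S_i)+2\sum_{i=1}^w(i-1)s_i .
\]
By the induction hypothesis and Claim~\ref{cl:stack}, this is at most $2E_h(s)$.

The last assertion holds because a ridge exposed in $\supp(c)$ has a nonzero coefficient in $\partial c$.
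\end{proof}

The function $\varphi_{d,h}$ is negative for large $s$, and there Lemma~\ref{lm:local} says nothing. However, it stays at or above $N_h(d)$ on an interval whose endpoints differ by a factor of two.

\begin{claim}\label{cl:barrier}
Let $d\ge h$ and $N=N_h(d)$. Then $N/h$ is an integer, $N/h\ge2$, and
\begin{itemize}
\item[\bf (a)] $\varphi_{d,h}(s)\ge hs$ \,for\, $0\le s\le N/h$;
\item[\bf (b)] $\varphi_{d,h}(s)\ge N$ \,for\, $N/h\le s\le 2N/h$.
\end{itemize}
\end{claim}

The computation is given in Appendix A. We use part {\bf (b)} as a barrier. The sum of two chains of size less than $N/h$ cannot jump over the interval $[N/h,2N/h]$. So if the boundary of the sum has size less than $N$, then the sum again has size less than $N/h$.

\begin{theorem}\label{th:filling}
Let $K\in\M_h$ have dimension at most $d$, and let $z$ be a $(d-1)$-cycle on $K$ with $|z|<N_h(d)$. Then $z$ has a filling $c$ on $K$ with
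\[
|c|\le |z|/h \qquad\mbox{and}\qquad \varphi_{d,h}(|c|)\le|z| .
\]
\end{theorem}

As in geometric filling inequalities~\cite{gromov,dotterrer}, we cut out a piece of the cycle and fill its boundary one or more dimensions lower. The use of the maximal proper subsets of a missing face, and of their links and deletions, comes from~\cite{meshulam,nevo,GKN}.
\medskip

\begin{proof}
The second inequality holds for every filling, by Lemma~\ref{lm:local}. We prove the first by induction on the number of faces of $K$, for all $d\ge1$ at once. Put $N=N_h(d)$.

If $d<h$, then $N=d+1$, so $z=0$ and we take $c=0$. Assume that $d\ge h$ and $z\ne0$. If $K$ has no missing face, then it is a $d$-simplex, and $z$ is a multiple of its boundary. In this case $|c|=1\le(d+1)/h$.

Otherwise, let $W$ be a missing face, of size $w$, where $2\le w\le h$. Put $d'=d-w+1\ge1$. A face of $K$ contains at most one of the $w$ sets $W\setminus\{x\}$, $x\in W$. Hence one of these sets, $F$, lies in at most $|z|/w$ simplices of $z$. Write
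\[
z=F*y+z_0,
\]
where no simplex of $z_0$ contains $F$. The terms of $\partial z$ that contain $F$ add up to $\pm F*\partial y$. So $y$ is a $(d'-1)$-cycle on $\link_K(F)$. This link belongs to $\M_h$, has dimension at most $d'$, and has fewer faces than $K$. By (\ref{eq:submult}),
\[
|y|\le|z|/w<N/w\le N_h(d').
\]
By induction, $y$ has a filling $a$ on the link with $|a|\le|y|/h$.

Put $c_1=(-1)^{w-1}F*a$. This is a chain on $K$, and by (\ref{eq:leibniz}),
\[
z':=z-\partial c_1=z_0-(-1)^{w-1}\,\partial F*a .
\]
Therefore
\begin{equation}\label{eq:drop}
|z'|\le|z|-|y|+(w-1)|a|\le|z|-(h-w+1)|a|\le|z|-|a| .
\end{equation}
The cycle $z'$ is on the complex $K'\in\M_h$ obtained from $K$ by deleting all the faces containing $F$. By induction, it has a filling $c_2$ with $|c_2|\le|z'|/h$.

Thus $c=c_1+c_2$ is a filling of $z$, and each summand has size less than $N/h$. So $|c|<2N/h$. By Lemma~\ref{lm:local}, $\varphi_{d,h}(|c|)\le|z|<N$. Claim~\ref{cl:barrier}{\bf (b)} now forces $|c|<N/h$, and then Claim~\ref{cl:barrier}{\bf (a)} gives $h|c|\le\varphi_{d,h}(|c|)\le|z|$.
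\end{proof}

The same reduction describes what happens at the threshold.

\begin{lemma}\label{lm:equality}
Let $K$ be as above, and let $z$ be a $(d-1)$-cycle on $K$ with $|z|=N_h(d)$. Then either $K(z)\cong\Sigma_h(d)$, or $z$ has a filling on $K$ of size less than $2N_h(d)/h$.
\end{lemma}
\begin{proof}
We use the same induction and notation. If $d<h$, then $|z|=d+1$, and $K(z)$ is the boundary of a $d$-simplex, which is $\Sigma_h(d)$. Let $d\ge h$. If $K$ has no missing face, there is a filling of size $1$. So let $W$ be a missing face.

Suppose first that some $F=W\setminus\{x\}$ lies in fewer than $N_h(d')$ simplices of $z$. If it lies in none, then $z$ is on $K'$, and we use induction. Otherwise, Theorem~\ref{th:filling} provides a nonzero chain $a$ as before, with $|a|\le N/h$. By (\ref{eq:drop}), $|z'|<N$. So $z'$ has a filling of size less than $N/h$, and $z$ has one of size less than $2N/h$.

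In the remaining case, $N=|z|\ge wN_h(d')\ge N$. Hence $N=wN_h(d')$, and every simplex of $z$ avoids exactly one vertex of $W$. Writing $\partial W=\sum_x\varepsilon_x(W\setminus\{x\})$, we have
\[
z=\sum_{x\in W}\varepsilon_x\,(W\setminus\{x\})*y_x ,
\]
where the chains $y_x$ do not meet $W$. The terms of $\partial z$ that meet $W$ in $W\setminus\{x,x'\}$ cancel only if $y_x=y_{x'}$. So $z=\partial W*y$, where $y$ is a $(d'-1)$-cycle of size $N_h(d')$ on the complex $L=\bigcap_x\link_K(W\setminus\{x\})\in\M_h$.

Apply the induction hypothesis to $y$ and $L$. If $K(y)\cong\Sigma_h(d')$, then $K(z)$ is a join of boundaries of simplices on at most $h$ vertices each, and it has $N$ facets. By uniqueness of the minimizer, it is $\Sigma_h(d)$. Otherwise, $y$ has a filling $a$ on $L$ with $|a|<2N_h(d')/h$. Then $\pm\,\partial W*a$ is a filling of $z$ on $K$, of size $w|a|<2N/h$.
\end{proof}

\section{Basic Results}\label{sec:basic}

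\subsection{Cuts in Cycles without Large Missing Faces}

\begin{theorem}\label{th:main}
Let $Z$ be a simple $d$-cycle with $K(Z)\in\M_h$, and let $N=N_h(d)$. Let $(A,B)$ be a partition of its facets, and put $s=\min\{|A|,|B|\}$.
\begin{itemize}
\item[\bf (a)] For every $s$, \,$m(A,B)\ge\varphi_{d,h}(s)$.
\item[\bf (b)] If $s\ge N/h$, then $m(A,B)\ge N$.
\item[\bf (c)] If $s\ge2N/h$ and $m(A,B)=N$, then the mixed ridges form a copy of $\Sigma_h(d)$.
\end{itemize}
\end{theorem}
\begin{proof}
Let $z=\partial Z_A=-\partial Z_B$, so that $|z|\le m(A,B)$. Part {\bf (a)} is Lemma~\ref{lm:local}, applied to the smaller of $Z_A$ and $Z_B$.

Let $c$ be any filling of $z$ on $K(Z)$. Then $Z_A-c$ is a cycle, and so it equals $\lambda Z$ for some $\lambda\in\F$. Thus
\[
c=(1-\lambda)Z_A-\lambda Z_B .
\]
At least one of the two coefficients is nonzero, and hence $|c|\ge s$.

If $s\ge N/h$, Theorem~\ref{th:filling} therefore implies that $|z|\ge N$. This proves {\bf (b)}. Under the assumptions of {\bf (c)}, it follows that $|z|=N$, and that $\supp(z)$ is the set of all mixed ridges. Since $z$ has no filling of size less than $2N/h$, Lemma~\ref{lm:equality} completes the proof.
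\end{proof}

Part {\bf (a)} is tight for the $d$-sphere $\Sigma_h(d+1)$. Its facet graph is a $(d+1)$-regular product of copies of $K_h$ and one possibly smaller complete graph, so it is spanned by an initial segment of a Hamming graph. The first $s$ vertices of this segment are left by exactly $\varphi_{d,h}(s)$ edges.

Part {\bf (b)} is tight even for arbitrarily large $s$. Take the suspension of $\Sigma_h(d)$, and repeatedly make stellar subdivisions of edges at the two poles. This keeps the sphere polytopal and leaves the equator untouched, while both hemispheres grow without bound. The equator is a cut with $N$ edges.

It remains to check that subdividing an edge $xy$ by a new vertex $u$ keeps a complex $K$ in $\M_h$. A new missing face is either $\{x,y\}$ or has the form $G\cup\{u\}$. In the latter case $G$ is a face of $K$, minimal such that $G\cup\{x,y\}$ contains a missing face $W$ of $K$. Then $W$ meets $\{x,y\}$ and $G\subseteq W\setminus\{x,y\}$, so $|G|+1\le h$.

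\medskip
For a simple polytope, the dual sphere is in $\M_h$ exactly when the facets have the following Helly property: a family of facets has a common point whenever every $h$ or fewer of them do. Menger's theorem turns Theorem~\ref{th:main} into a statement about paths.

\begin{corollary}\label{cor:polytope}
Let $P$ be a simple $(d+1)$-polytope with this property. Then any two disjoint sets of at least $N_h(d)/h$ vertices each are joined by $N_h(d)$ edge-disjoint paths in the graph of $P$.
\end{corollary}

For $h=2$, any two disjoint sets of $2^{d-1}$ vertices are joined by $2^d$ edge-disjoint paths. This case includes associahedra, permutahedra, and the duals of all barycentric subdivisions of polytopes. A flag simple $(d+1)$-polytope has at least $2^{d+1}$ vertices~\cite{meshulam}, so its bisection width is at least $2^d$, which is the value for the cube.

\subsection{Removing Facets}

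Next we remove vertices of $G(Z)$ rather than edges. For bounded $h$, exponentially many of them can be removed, and only a small part of the graph is cut off.

\begin{theorem}\label{th:vertex}
Let $Z$ be a simple $d$-cycle with $K(Z)\in\M_h$, where $d\ge h$. Let $X$ be a set of $t$ facets, where $1\le t<N_h(d)/(d+1)$. Then $G(Z)\setminus X$ has a component such that the total size $s$ of all the other components satisfies
\[
s+t\le\frac{(d+1)\,t}{h}\qquad\mbox{and}\qquad (d+1)\,s\le 2E_h(s+t).
\]
\end{theorem}
\begin{proof}
Put $N=N_h(d)$. If $A$ is a union of components and $B$ consists of all the other facets of $Z$, then every mixed ridge lies in a member of $X$. Hence
\begin{equation}\label{eq:X}
m(A,B)\le(d+1)t<N .
\end{equation}

Since $\partial Z=0$, Lemma~\ref{lm:local} and Claim~\ref{cl:barrier} give $|Z|>2N/h$. Also $t<N/h$, so the components have total size greater than $N/h$. If each of them had size less than $N/h$, some union $A$ of components would have size between $N/h$ and $2N/h$. By Lemma~\ref{lm:local} and Claim~\ref{cl:barrier}{\bf (b)}, this contradicts (\ref{eq:X}).

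So let $A$ be a component of size at least $N/h$. By (\ref{eq:X}) and Theorem~\ref{th:main}{\bf (b)}, its complement $B$ has size $s+t<N/h$. Therefore
\[
h(s+t)\le\varphi_{d,h}(s+t)\le(d+1)t,
\]
which gives both inequalities.
\end{proof}

Since $2E_h(u)\le(h-1)u\lceil\log_hu\rceil$, for fixed $h$ and $t\le2^{o(d)}$ the theorem yields $s=O(t\log(dt)/d)$.

\begin{remark}
Unlike Theorem~\ref{th:main}, Theorem~\ref{th:vertex} is not claimed to be tight. For $h=2$ and $t$ polynomial in $d$, Hamming balls in the cube give $s$ of order $t/d$, which leaves a logarithmic gap. The exact vertex-isoperimetric bound remains open.
\end{remark}

\section{Extensions and Refinements}\label{sec:ext}

\subsection{Small Cuts in Arbitrary Cycles}

If large missing faces are allowed, a small cut may separate two large parts, as it does in a connected sum. We show that, up to size about $d^2/4$, every cut arises from a sum along a few simplices. These simplices need not be faces of the cycle.

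For a $(d-1)$-cycle $z$ on $n$ vertices, coning from the best vertex gives a filling of size at most $(1-d/n)|z|$; this is the dual form of the bound of Meshulam and Wallach~\cite{MW}. The next bound does not depend on $n$.

\begin{theorem}\label{th:quadratic}
Let $1\le k\le(d+2)/2$, and let $z$ be a $(d-1)$-cycle with vertices in a set $V$. If $|z|<k(d+2-k)$, then $z$ has a filling with vertices in $V$ and fewer than $k$ simplices.
\end{theorem}
\begin{proof}
Put $g_d(k)=k(d+2-k)$. We show by induction on $n=|V|$ that if every filling of $z$ in $V$ has size at least $k$, where $0\le k\le(d+2)/2$, then $|z|\ge g_d(k)$. This is clear for $k\le1$. Let $k\ge2$. Then $d\ge2$ and $n\ge d+2$.

Suppose that $n=d+2$, and write $\partial V=\sum_x\varepsilon_x(V\setminus\{x\})$. A filling of $z$ has the form $\sum_xc_x\varepsilon_x(V\setminus\{x\})$, and the coefficient of $V\setminus\{x,y\}$ in $z$ is $\pm(c_x-c_y)$. Adding a constant to all the $c_x$ gives another filling. So if the most frequent value occurs $t$ times among the $c_x$, then $n-t\ge k$. If $t\ge n/2$, then $|z|\ge t(n-t)\ge g_d(k)$. If $t<n/2$, then $|z|\ge n(n-t)/2>n^2/4\ge g_d(k)$.

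Now let $n\ge d+3$. Choose $v\in V$ lying in the fewest simplices of $z$, and write $z=v*y+z_0$, where $z_0$ avoids $v$. Then $y$ is a cycle and $|y|\le d|z|/(d+3)$. Let $a$ be a smallest filling of $y$ in $V\setminus\{v\}$, and put $j=|a|$.

Suppose that $j\ge k$. By induction, $|y|\ge g_{d-1}(k)$. (If $k=(d+2)/2$, apply the hypothesis with $k-1$, and note that $g_{d-1}(k-1)=g_{d-1}(k)$.) Since $3(d+1-k)\ge d$, we get
\[
|z|\ge\frac{d+3}{d}\,k(d+1-k)\ge k(d+2-k).
\]

Suppose that $j<k$. The cycle $z'=z+\partial(v*a)=z_0+a$ avoids $v$. If $c'$ fills $z'$, then $c'-v*a$ fills $z$, so $|c'|\ge k-j$. By induction, $|z'|\ge g_d(k-j)$ and $|y|\ge g_{d-1}(j)$. Hence
\[
|z|\ge|y|+|z'|-j\ge j(d-j)+g_d(k-j)=g_d(k)+2j(k-j-1)\ge g_d(k).
\]
This completes the induction.
\end{proof}

The bound is tight for every $k$. In the case $n=d+2$, let $c_x=1$ for $k$ vertices $x$, and $c_x=0$ for the rest. Then $|z|=k(d+2-k)$, and every filling in $V$ has size at least $k$. Extra vertices do not help, since they can be mapped to a vertex of $V$.

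\begin{corollary}\label{cor:sum}
Let $(A,B)$ be a partition of the facets of a $d$-cycle $Z$, with $m(A,B)<k(d+2-k)$, where $1\le k\le(d+2)/2$. Then there is a $d$-chain $c$ with $|c|<k$ such that $Z$ is the sum of the two cycles $Z_A-c$ and $Z_B+c$.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{th:quadratic} to $\partial Z_A$.
\end{proof}

\subsection{Highly Connected Cycles}

Newman and Rabinovich~\cite{NR} asked whether the facet graph of a simple $d$-cycle can be more than $(d+1)$-connected, and by how much. For a cycle on $n$ vertices, the degrees in this graph are at most $(d+1)(n-d-1)$. For fixed $d\ge2$, this order of magnitude is attained.

\begin{theorem}\label{th:high}
Let $d\ge2$ and $k\ge2$, where $k-1\ne0$ in $\F$. There is a simple $d$-cycle on at most $8k+d+1$ vertices whose facet graph is $k$-connected.
\end{theorem}
\begin{proof}
First let $d=2$. Take vertices $p_1,\ldots,p_{2k}$ in cyclic order, and join $p_i$ to $p_{i+1}$ by two paths of length two, labelled $0$ and $1$. Call this graph $\Gamma$. A vector $x\in\{0,1\}^{2k}$ defines an oriented cycle $C_x$ in $\Gamma$, which uses the path labelled $x_i$ at step $i$. Split the coordinates into two blocks of length $k$, and consider the $2k+2$ vectors
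\[
(e_i,{\bf 0}),\qquad({\bf 1},{\bf 1}-e_j),\qquad({\bf 0},{\bf 0}),\qquad({\bf 1},{\bf 1})\qquad\quad(1\le i,j\le k).
\]
For each of these vectors $x$, attach a cone over $C_x$ with a new apex. The resulting complex has $8k+2$ vertices.

An edge at an apex lies in just two triangles. So a $2$-cycle on this complex has a constant coefficient $\lambda_x$ on each cone, and the remaining condition is $\sum\lambda_xC_x=0$. Equivalently, $\sum\lambda_x=0$ and $\sum\lambda_xx=0$. Denote the coefficients of the four types of vectors by $\alpha_i,\beta_j,\gamma,\delta$, and let $\beta=\sum_j\beta_j$. The equations read
\[
\alpha_i+\beta+\delta=0,\qquad \beta-\beta_j+\delta=0,\qquad \sum_i\alpha_i+\beta+\gamma+\delta=0 .
\]
Their solutions are the multiples of $\alpha_i=1$, $\beta_j=-1$, $\delta=-\gamma=k-1$. Hence the complex supports a simple $2$-cycle that uses all its triangles.

Remove fewer than $k$ triangles. Every coordinate takes each of its two values on at least $k$ of our vectors. So every edge of $\Gamma$ lies in an untouched cone, and every remaining triangle belongs or is adjacent to such a cone. There are at least three untouched cones, and each is connected. Two of them share an edge unless their vectors are complementary. Therefore the remaining graph is connected.

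For $d>2$, take the join with the boundary of a $(d-2)$-simplex. The space of top cycles of a join is the tensor product of those of its factors, so the cycle stays simple. Its facet graph is the Cartesian product of the previous graph with $K_{d-1}$, and is again $k$-connected.
\end{proof}

\subsection{Complements of Hypercuts}

A {\em $d$-hypercut} is a nonzero $d$-cocycle of the full simplex on $n$ vertices whose support is inclusion-minimal. Its {\em complement} is the family of $d$-simplices on which it vanishes. Newman and Rabinovich~\cite{NR} showed that the facet graph of the complement is $(d-1)$-connected, and asked whether this can be strengthened substantially for $d\ge2$. For a bound valid over all fields, one can gain at most $1$, however large $n$ is.

\begin{theorem}\label{th:hypercut}
Let $d\ge2$ and $n>(d+1)^2$. There is a $d$-hypercut over $\Q$ on $n$ vertices such that the facet graph of its complement has a vertex of degree $d$.
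\end{theorem}
\begin{proof}
Let $\sigma=\{x_0,\ldots,x_d\}$. Order each $\rho_i=\sigma\setminus\{x_i\}$ so that $\partial\sigma=\sum_{i=0}^d\rho_i$; this is possible since $d\ge2$. Take ordered $d$-tuples $T_1,\ldots,T_d,R$, disjoint from each other and from $\sigma$. At least one vertex $v$ remains unused.

For $1\le i\le d$, form a path of ordered $d$-tuples as follows. Start at $\rho_i$. Replace its entries, one at a time and beginning with $x_0$, by the entries of $T_i$ in the same positions. Then replace these in the same way by the entries of $R$. Define a $(d-1)$-cochain $g$ to be $1$ on all the tuples of these paths, $-d$ on $\rho_0$, and $0$ on all other simplices. Let $f=\delta g$, that is, $f(\xi)=g(\partial\xi)$.

Clearly $f(\sigma)=0$. The union of two consecutive tuples of the $i$-th path contains no other member of $\supp(g)$, as one sees by counting its vertices in $\sigma$, $T_i$ and $R$. The two tuples appear with opposite signs in the boundary of this union. So $f$ vanishes on all such unions.

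We check that $f$ is a hypercut. It is nonzero, since $f(v*\rho)=g(\rho)$ for all $\rho$ avoiding $v$. Let $f'$ be a cocycle with $\supp(f')\subseteq\supp(f)$. Then $f'=\delta g'$, where $g'(\rho)=f'(v*\rho)$ if $v\notin\rho$, and $g'(\rho)=0$ otherwise. Thus $\supp(g')\subseteq\supp(g)$. Since $f'$ vanishes on the above unions, $g'$ equals $g'(R)$ along all the paths. Since $f'(\sigma)=0$, we also have $g'(\rho_0)=-d\,g'(R)$. Hence $f'$ is a multiple of $f$.

Finally, consider a neighbour $\rho_i\cup\{y\}$ of $\sigma$, where $y\notin\sigma$. It contains a second member of $\supp(g)$ only if $y$ is the first new vertex of the $j$-th path for some $j$, and $i\in\{0,j\}$. For $i=j$ the value of $f$ is $0$. For $i=0$ it is $\pm d\pm1\ne0$. In all other cases it is $\pm g(\rho_i)\ne0$. So exactly $d$ neighbours of $\sigma$ lie in the complement.
\end{proof}

\section*{Appendix A: Proof of Claim~\ref{cl:barrier}}

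\begin{proof}
Write $d=q(h-1)+r$ with $1\le r\le h-1$, and $\varphi=\varphi_{d,h}$. Since $d\ge h$, we have $q\ge1$. So $N/h=(r+1)h^{q-1}$ is an integer between $2$ and $h^q$.

{\bf (a)} An initial segment of size $s\le N/h$ lies in the product of $K_h^{q-1}$ and $K_{r+1}$. This graph is regular of degree $(q-1)(h-1)+r=d+1-h$. Hence $2E_h(s)\le(d+1-h)s$, that is, $\varphi(s)\ge hs$.

{\bf (b)} For $0\le s\le h^q$, let $b(s)=q(h-1)s-2E_h(s)$ be the number of edges of $K_h^q$ leaving the initial segment of size $s$. Then
\[
\varphi(s)=(r+1)s+b(s).
\]
In a connected graph on $M$ vertices whose least nonzero Laplacian eigenvalue is $\lambda$, at least $\lambda s(M-s)/M$ edges leave any set of $s$ vertices~\cite{AM}. For $K_h^q$ we have $\lambda=h$. So for $N/h\le s\le h^q$,
\[
b(s)\ge\frac{s\,(h^q-s)}{h^{q-1}}\ge(r+1)(h^q-s),
\]
and therefore $\varphi(s)\ge(r+1)h^q=N$.

Since $2N/h\le2h^q$, it remains to consider $s=h^q+u$ with $0\le u\le h^q$. For $i<h^q$, the digit sum of $h^q+i$ exceeds that of $i$ by one. Thus $E_h(s)=E_h(h^q)+E_h(u)+u$, and
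\[
\varphi(s)=\varphi(h^q)+\varphi(u)-2u\ge N+(r+1)u-2u\ge N .
\]
This proves the claim.
\end{proof}

\end{document}
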